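# Identifying vaccine effects under broken blinding without deception

Claude

*Autonomous unpublished manuscript*

## Abstract

Side effects can break the blinding of a vaccine trial, and unmeasured traits can affect both what participants believe they received and their risk of infection. The immunological vaccine efficacy (VE) is then only partially identified. A four-arm trial would identify it, but requires lying to participants about their assignment. We show that the lie is unnecessary. In the design we propose, *belief titration*, participants are shown truthful randomized evidence until they hold a target belief or learn their assignment. If messages act only through belief and finite evidence can persuade, the design point identifies all four risks of the four-arm trial, under arbitrary unmeasured confounding and arbitrary belief updating. We then compare titration with all truthful trials, including interactive and adaptive ones. When beliefs follow a threshold rule, titration followed by one binary message reproduces the data of any such trial of bounded length, to any accuracy. For the immunological VE, titration is exactly minimax at every sample size and under every loss. We derive the efficiency bound and the finite-sample minimax rate, and show that one message per participant is not enough to attain this rate.

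## 1 Introduction

Participants in a blinded vaccine trial can often guess their assignment from adverse events (AEs), and may change their behavior accordingly. The usual VE then mixes immunological and behavioral effects. Stensrud et al. (2024) defined estimands that separate the two, and identified them from a trial that records each participant's belief about their assignment. Their result requires that belief and infection have no unmeasured common cause.

Axelrod et al. (2025) argued that traits such as optimism are likely to be common causes, and derived bounds that allow for them. Amador et al. (2026) give further bounds for blinded trials. When infection is rare, such bounds say little without additional assumptions. In the semi-synthetic COVID-19 example of Axelrod et al., the linear programming bounds for one immunological VE ran from below −1000% to 99.6%. Informative bounds for it required knowing the direction of the confounding.

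The difficulty would disappear in a four-arm trial, or balanced placebo design (Rohsenow and Marlatt, 1981), in which participants are told at random that they were or were not vaccinated. Stensrud et al. and Axelrod et al. set this trial aside because some participants must be lied to. We ask how much of it can be recovered by a trial that makes no false statement, and at what cost.

The following procedure recovers the risks under the belief of being vaccinated. Ask each participant what they believe. For anyone not convinced of being vaccinated, toss a hidden fair coin. If the participant received placebo and the coin shows tails, tell them their assignment. Otherwise show a blank card. The rule is announced in advance, so each blank truthfully doubles the odds of vaccination. Repeat until the participant is convinced or has been told. A placebo recipient who needs $j$ blanks receives them with probability exactly $2^{-j}$, whatever traits determine $j$. Weighting by $2^j$ therefore removes the confounding.

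Our main results show that this design, with general step sizes, is optimal among all truthful trials. It is universal for participants who follow a threshold rule (Theorem 2), and exactly minimax for arbitrary participants (Theorem 3). Lower bounds over all truthful trials thereby reduce to a single censored-data problem, from which we obtain the statistical cost of not lying (Theorems 4 and 5).

The closest earlier designs vary the announced probability of treatment (Malani, 2006; Chassang et al., 2012, 2015; Ogawa and Onishi, n.d.). In our terms they send one message. For our estimands this gives identification at infinity (Khan and Tamer, 2010), and Theorem 6 shows that it is slower by a power of the sample size. Balla-Elliott (2023) identifies average effects of beliefs in information experiments, using a model for belief updating or a panel model for outcomes. We need neither.

Several of our tools are borrowed. Truthful messages are modeled as in Kamenica and Gentzkow (2011). Sequential disclosure to a receiver with a private threshold was studied by Au (2015), and gradual good news with conclusive bad news by Duraj and He (2019). We also use the inequality of Ville (1939), the comparison of experiments of Blackwell (1953), and the censoring weights of Robins and Rotnitzky (1992). To our knowledge, the use of sequential disclosure to identify causal effects and its optimality theory are new.

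Section 2 reviews the framework, and Section 3 defines honest trials. Sections 4–6 treat identification, optimality and cost. Section 7 gives a numerical example based on the ENSEMBLE2 trial. The proofs are in the Appendix.

## 2 Review of the framework

### 2.1 Notation

Let $A=1$ denote vaccine and $A=0$ placebo, randomized with $\Pr(A=a)=\rho_a\in(0,1)$. Let $S$ be a finite-valued record of AEs and baseline covariates, and let $Y\in\{0,1\}$ indicate infection. The belief $B$ takes values in a finite set. The value $B=1$ means convinced of having received the vaccine, and $B=0$ convinced of having received placebo. Intermediate answers are allowed.

We write $S^a$ for the record under assignment $a$, and $Y^{a,m}$ for the outcome of a participant who is assigned $a$ and told that the assignment is $m\in\{0,1\}$. Participants are independent draws from one population, with no interference.

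### 2.2 Causal estimands

Let $\theta_{am}=E(Y^{a,m})$. The immunological, behavioral and total effects are

$$
VE(m)=1-\frac{\theta_{1m}}{\theta_{0m}},\qquad VE_M(a)=1-\frac{\theta_{a1}}{\theta_{a0}},\qquad VE_T=1-\frac{\theta_{11}}{\theta_{00}}.
$$

An open-label trial identifies $\theta_{00}$ and $\theta_{11}$. The difficulty lies in $\theta_{01}$ and $\theta_{10}$, the risks under a false belief.

### 2.3 Partial identification

Suppose that the message acts only through belief, and that confounding is unrestricted. A blinded trial that records $B$ then gives

$$
\Pr(Y=1,B=m\mid A=a)\le\theta_{am}\le \Pr(Y=1,B=m\mid A=a)+\Pr(B\ne m\mid A=a). \tag{1}
$$

These inequalities underlie Proposition 1 of Axelrod et al. (2025). Their width does not shrink with the incidence of infection.

## 3 Honest trials

**Definition 1 (Honest trial).** After recording $S$ and an initial belief $B_0$, the investigator conducts rounds $k=1,2,\dots$. In round $k$, the investigator:

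1. displays a *lottery* $(\kappa_0,\kappa_1)$, a pair of distributions on a finite set of messages;
2. draws a message $M_k$ from $\kappa_A$ and shows it;
3. records the new belief $B_k$.

The lottery and the decision to stop may depend on $S$, the *transcript* $(B_0,M_1,B_1,\dots)$ so far, the data of earlier participants, and external randomization. They depend on $A$ in no other way. The rounds end with probability one, and follow-up for $Y$ then begins.

The data are $A$, $S$, the transcript and $Y$. We call the rule applied to one participant, given $S$, the earlier data and the external randomization, a *protocol*. Blinded trials, open-label trials and trials with varying announced allocation ratios are honest. The four-arm trial is not, because its messages are not generated as announced.

The *evidence* after $k$ rounds is the likelihood ratio

$$
\Lambda_k=\prod_{i\le k}\frac{\kappa_1(M_i)}{\kappa_0(M_i)}\in[0,\infty],\qquad \Lambda_0=1,
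$$

where each factor uses the lottery of its own round. The *evidence for $m$* is $\Lambda_k$ if $m=1$, and $1/\Lambda_k$ if $m=0$.

Each participant has an unobserved *type*, independent of $A$ and of the investigator's random numbers. The type determines $S^a$ and $Y^{a,m}$. It also determines, in each arm, the beliefs and the outcome as functions of the lotteries and messages shown. Its distribution is arbitrary. Thus unmeasured variables may affect AEs, beliefs and infection together, as in the most general diagram of Axelrod et al., and participants need not update by Bayes' rule.

**Assumption 1 (Proof is believed).** If the evidence for $m$ is infinite after round $k$, then $B_k=m$.

**Assumption 2 (Isolation).** If the final belief is $m\in\{0,1\}$, then $Y=Y^{A,m}$.

These extend Assumptions 1 and 6 of Axelrod et al. to the new messages. Assumption 2 does not restrict the outcomes of participants who remain undecided. Both assumptions are in force from here on.

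## 4 Point identification by belief titration

Fix a target $m$ and write $\bar m=1-m$. Fix a *grid* $1=x_0<x_1<\cdots$ that is finite or tends to infinity.

**Definition 2 (Titration toward $m$).** Set $C=\infty$ if $A=m$. If $A=\bar m$, draw a hidden $C$ with $\Pr(C\ge x)=1/x$ for $x\ge1$. Stop as soon as the stated belief is $m$. Otherwise, in round $j$, show a blank if $C\ge x_j$, and disclose $A$ and stop if $C<x_j$. Disclose $A$ to anyone still unconvinced when the grid is exhausted.

Round $j$ is an honest lottery, with a blank having probability one in arm $m$ and $x_{j-1}/x_j$ in arm $\bar m$. After $j$ blanks, the evidence for $m$ is $x_j$. The coin procedure of Section 1 uses the *doubling grid* $x_j=2^j$.

Let $R^a$ be the first $x_j$ at which the participant would state $B_j=m$ in arm $a$ if all messages were blank, with $R^a=\infty$ if there is none. Write $R=R^A$, $Y^*=Y^{A,m}$ and $\Delta=\mathbb I(R\le C)$. With the convention $0\cdot\infty=0$, titration produces the *record*

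$$
O=(A,\,S,\,C,\,\Delta,\,\Delta R,\,\Delta Y).
$$

**Assumption 3 (Persuadability).** $\Pr(R^a<\infty)=1$ for $a=0,1$.

On an infinite grid, the closing disclosure is an idealization. It concerns only participants with $A=m$ and $R=\infty$, so it is never needed under Assumption 3.

**Theorem 1 (Identification).** *Under titration toward $m$, $\theta_{mm}=E(Y\mid A=m)$, and the following bounds are sharp:*

$$
E(\Delta RY\mid A=\bar m)\le\theta_{\bar mm}\le E(\Delta RY\mid A=\bar m)+1-E(\Delta R\mid A=\bar m). \tag{2}
$$

*Their width is $\Pr(R^{\bar m}=\infty)$. Under Assumption 3,*

$$
\theta_{\bar mm}=E(\Delta RY\mid A=\bar m),
$$

*so $VE(m)$ is point identified. If Assumption 3 holds for both targets, a trial that randomizes the target identifies $VE(0)$, $VE(1)$, $VE_M(0)$, $VE_M(1)$ and $VE_T$.*

On the trivial grid $\{1\}$, (2) reduces to (1). Assumption 3 need not be taken on trust, since the width of (2) is itself identified.

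The weighted mean also has a meaning without Assumption 2. Under Assumption 3 alone, it is the risk in arm $\bar m$ of a deceptive trial in which everyone is shown blanks until convinced. Isolation is needed only to equate that risk with $\theta_{\bar mm}$.

## 5 Optimality among honest trials

An honest trial could also move the evidence in both directions, search for each participant's tipping point, or learn from earlier participants. We now show in two senses that these options add nothing.

### 5.1 Universality

A participant is a *threshold responder* if $B_k=\phi(\Lambda_k)$ for a nondecreasing function $\phi:[0,\infty]\to\{0,1\}$ with $\phi(0)=0$ and $\phi(\infty)=1$. The function $\phi$ may depend arbitrarily on type and arm. This covers Bayesians with any prior, wishful thinkers, and people who consistently underweight evidence.

For threshold responders and an infinite grid, $R^{\bar m}=\infty$ means that no finite evidence convinces. No honest trial ever observes $Y^{\bar m,m}$ for these participants, so no honest trial can narrow (2). The next theorem gives a much stronger comparison.

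**Theorem 2 (Universality).** *Suppose that all participants are threshold responders. Let $\Pi$ be an honest protocol with a bounded number of rounds, and let $\eta>0$. There exist an honest protocol $\Pi^\circ$ and a randomized transformation of its data, neither depending on the population, such that:*

1. *$\Pi^\circ$ is titration toward $1-B_0$ on a finite grid, except that everyone who has seen only blanks finishes with one binary lottery in place of any closing disclosure;*
2. *in every population, the transformed data are within $\eta$ in total variation of the data from $\Pi$.*

Applying the theorem to one participant at a time reproduces an entire adaptive trial, to within $n\eta$ for $n$ participants. Whatever the estimand, the only substantive design choice is therefore the final binary lottery.

### 5.2 Exact minimax optimality

We now return to arbitrary responders, and fix $m$ and a grid. The *profile* $Q$ of a population is the pair of laws of $(S^a,R^a,Y^{a,m})$, $a=0,1$. It determines $VE(m)$ and the law of the record.

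The *twin* of $Q$ is the population with profile $Q$ in which $Y^{a,\bar m}=0$ and everyone is a threshold responder who states $m$ exactly when the evidence for $m$ is at least $R^a$. Its members behave as Bayesians with initial odds $1/R^a$ on $m$.

**Theorem 3 (Exact optimality).** *For every honest trial with $n$ participants, there is a randomized transformation, not depending on $Q$, that maps $n$ titration records with profile $Q$ to data distributed exactly as those of the trial in the twin of $Q$.*

*Consequently, let $\mathcal Q$ be any set of profiles and $\ell(d,Q)\ge0$ any loss for a decision $d$. Over all populations with profile in $\mathcal Q$, no honest trial has smaller minimax risk than titration toward $m$.*

The theorem covers estimation, testing and confidence intervals for $VE(m)$. The optimal design does not depend on $n$, $\ell$ or $\mathcal Q$.

## 6 The statistical cost of honesty

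### 6.1 The efficiency bound

Suppose that $0<\theta_{am}<1$ for both $a$, and let $\psi=\log\{1-VE(m)\}$. Define

$$
g(s,x)=E(Y^*\mid A=\bar m,\,S=s,\,R>x),
$$

with $g=0$ when the conditioning event is null. Let $V_m=\theta_{mm}(1-\theta_{mm})$ and

$$
V_{\bar m}=\theta_{\bar mm}(1-\theta_{\bar mm})+\int_1^\infty E\big[\{Y^*-g(S,x)\}^2\,\mathbb I(R>x)\mid A=\bar m\big]\,dx, \tag{3}
$$

and put $\sigma^2=\sum_a V_a/(\rho_a\theta_{am}^2)$.

**Theorem 4 (Efficiency).**

1. *Under Assumption 3 and $E(R^{\bar m})<\infty$, titration admits an estimator with $\sqrt n(\hat\psi-\psi)\to N(0,\sigma^2)$ in distribution.*
2. *For every $\eta>0$ and every sequence of honest trials and estimators,*
$$
\liminf_{n\to\infty}\;\sup\; nE(\hat\psi-\psi)^2\ge\sigma^2,
$$
*where the supremum is over populations whose profile has a density between $1-\eta$ and $1+\eta$ with respect to $Q$. This also holds when $\sigma^2=\infty$.*

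A deceptive trial that tells everyone $m$ has the same variance formula without the integral in (3). That integral is thus the exact asymptotic cost of honesty. If $Y^*$ is independent of $(S,R)$ in arm $\bar m$, honesty multiplies the variance in that arm by $E(R^{\bar m})$.

To interpret the moment condition, take $m=1$ and the doubling grid. Suppose that a participant's sensations have law $F_a$ in arm $a$. Suppose also that participants update by Bayes' rule from prior odds of at least $o$, and are convinced at odds $c$. Then $R^0\le\max\{1,\,2(c/o)\,dF_0/dF_1\}$, so

$$
E(R^0)\le1+2(c/o)\{1+\chi^2(F_0\|F_1)\}.
$$

The cost is finite whenever this divergence between the side-effect distributions is finite.

### 6.2 Finite-sample rates

We next allow heavy tails and unpersuadable participants. Let $\nu$ be a nonzero measure of mass at most one on the grid together with $\infty$, and let $H(x)=\nu((x,\infty])$. Let $\mathcal P(H)$ be the set of populations with

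$$
\Pr(Y^{\bar m,m}=1,\;R^{\bar m}>x)\le H(x)\quad\text{for all }x\ge0.
$$

With $N=n\rho_{\bar m}$, let $\varepsilon_n$ be the unique positive solution of

$$
N\varepsilon^2=\int_0^{N\varepsilon}H(x)\,dx. \tag{4}
$$

**Theorem 5 (Minimax rate).** *For every $n$ and $H$,*

$$
\frac{\varepsilon_n}{16}\le\inf\;\sup_{\mathcal P(H)}\big\{E(\hat\theta-\theta_{\bar mm})^2\big\}^{1/2}\le\sqrt2\,\varepsilon_n,
$$

*where the infimum is over all honest trials and estimators. Titration achieves the upper bound with*

$$
\hat\theta=\frac1N\sum_{i:A_i=\bar m}\Delta_iR_iY_i\,\mathbb I(R_i\le N\varepsilon_n).
$$

Equation (4) covers both point and partial identification. The rate is $n^{-1/2}$ exactly when $H$ is integrable, and in general $\varepsilon_n\to\nu(\{\infty\})$. If $H$ is multiplied by an incidence factor $q$, the relative error $\varepsilon_n/q$ depends on $n$ and $q$ only through $nq$. Precision is then governed by the number of cases, as in an ordinary trial.

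### 6.3 The number of messages

Take the doubling grid and $\beta>0$. Let $H_\beta(x)=2^{-\beta j}$ for $2^j\le x<2^{j+1}$, $j\ge0$, and $H_\beta(x)=1$ for $x<1$. Then (4) gives

$$
\varepsilon_n\asymp\begin{cases}n^{-1/2},&\beta>1,\\ (\log n/n)^{1/2},&\beta=1,\\ n^{-\beta/(1+\beta)},&\beta<1.\end{cases}
$$

**Theorem 6 (One message and two).** *Consider estimating $\theta_{\bar mm}$ over the populations of threshold responders in $\mathcal P(H_\beta)$.*

1. *Among honest trials with at most one message per participant, the minimax root mean squared error is of order $n^{-\beta/(1+2\beta)}$.*
2. *If $\beta\ne1$, two messages per participant attain the optimal order $\varepsilon_n$, even with lotteries that ignore the participant's answers.*

One message is therefore slower than titration for every $\beta$, and never gives the rate $n^{-1/2}$. In the two-message design, a participant gains no information by misreporting a belief.

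## 7 Numerical example

We use the AE rates reported by Axelrod et al. (2025) for ENSEMBLE2 (Hardt et al., 2022): 57.3% under vaccine and 22.5% under placebo. The rest of the example is hypothetical, and the results are population calculations.

Allocation is equal. Half of the participants are optimists ($U=1$), with prior odds 2 of being vaccinated, and the rest have prior odds $1/2$. AEs are independent of $U$ and of the potential outcomes. Participants update by Bayes' rule and state $B=1$ when their odds reach one. Let

$$
\Pr(Y^{a,m}=1\mid U)=0.01\times0.5^a\times1.5^m\times3^U,
$$

so that $VE(1)=50\%$.

In a blinded trial, comparing the arms among participants with $B=1$ gives 56.9%. The bounds (1), which use no further assumptions, give $-838\%\le VE(1)\le96.7\%$.

Under titration on the doubling grid, pessimists without an AE have $R=4$, and everyone else has $R=1$. No one needs more than two rounds. Equation (3) gives $V_0=0.0291+0.0172$ and $\sigma^2=234.2$, compared with $196.0$ for a trial that tells everyone they are vaccinated. Honesty costs about 20% more participants. With $n=31{,}704$, the asymptotic 95% interval around the true value is $(40.8\%,57.8\%)$ under titration and $(41.7\%,57.1\%)$ under deception.

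## 8 Discussion

Unmeasured confounding of belief can be removed by design, without false statements. Titration turns the problem into one of censoring with a known distribution, and no honest trial does better in the minimax sense.

The results have limitations.

- They concern future trials. Completed trials still require bounds.
- Isolation must hold for the new messages, which calls for a demanding definition of "convinced". It can be checked in arm $m$ by comparing titration with open-label disclosure, but not in arm $\bar m$.
- A finite grid leaves the width in (2). Without further assumptions, this width must be small relative to the incidence.
- Truthful does not mean harmless. Titration unblinds some participants and leads others to a mistaken belief, so it needs consent and ethical review.

If beliefs lapse during follow-up, the rounds can be resumed. Identity (A.1) below still holds, with $R$ the last grid point needed. The optimal design for time-varying beliefs, and the best final lottery for $VE_M(a)$, remain open.

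## References

Amador, J. C., Hudgens, M. G., and Schwartz, T. A. (2026). Causal effects in blinded trials. arXiv:2611.39346.

Au, P. H. (2015). Dynamic information disclosure. *RAND Journal of Economics*, 46:791–823.

Axelrod, R., Obolski, U., and Nevo, D. (2025). Nonparametric bounds for vaccine effects in randomized trials. arXiv:2510.25296.

Balla-Elliott, D. (2023). Identifying causal effects in information provision experiments. arXiv:2309.11387.

Blackwell, D. (1953). Equivalent comparisons of experiments. *Annals of Mathematical Statistics*, 24:265–272.

Chassang, S., Padró i Miquel, G., and Snowberg, E. (2012). Selective trials: A principal-agent approach to randomized controlled experiments. *American Economic Review*, 102:1279–1309.

Chassang, S., Snowberg, E., Seymour, B., and Bowles, C. (2015). Accounting for behavior in treatment effects: New applications for blind trials. *PLoS ONE*, 10:e0127227.

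Duraj, J. and He, K. (2019). Dynamic information design with diminishing sensitivity over news. arXiv:1908.00084.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli*, 1:59–79.

Hardt, K. et al. (2022). Efficacy, safety, and immunogenicity of a booster regimen of Ad26.COV2.S vaccine against COVID-19 (ENSEMBLE2). *Lancet Infectious Diseases*, 22:1703–1715.

Kamenica, E. and Gentzkow, M. (2011). Bayesian persuasion. *American Economic Review*, 101:2590–2615.

Khan, S. and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. *Econometrica*, 78:2021–2042.

Malani, A. (2006). Identifying placebo effects with data from clinical trials. *Journal of Political Economy*, 114:236–256.

Ogawa, S. and Onishi, K. (n.d.). Placebo and belief effects: Optimal design for randomized trials. Working paper, Northwestern University.

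Rhee, C.-H. and Glynn, P. W. (2015). Unbiased estimation with square root convergence for SDE models. *Operations Research*, 63:1026–1043.

Robins, J. M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In *AIDS Epidemiology: Methodological Issues*, 297–331. Birkhäuser.

Rohsenow, D. J. and Marlatt, G. A. (1981). The balanced placebo design: Methodological considerations. *Addictive Behaviors*, 6:107–122.

Stensrud, M. J., Nevo, D., and Obolski, U. (2024). Distinguishing immunologic and behavioral effects of vaccination. *Epidemiology*, 35:154–163.

Ville, J. (1939). *Étude critique de la notion de collectif*. Gauthier-Villars.

## Contents of the appendix

Appendix A proves Theorem 1. Appendix B gives two lemmas on honest protocols. Appendices C–G prove Theorems 2–6.

Throughout we take $m=1$, so that $\bar m=0$. The other case follows by exchanging the labels 0 and 1 and replacing $\Lambda_k$ by $1/\Lambda_k$.

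## A Proof of Theorem 1: identification

In arm 1, every participant is either convinced by blanks or told the truth. The final belief is 1 by Assumption 1, so $Y=Y^{1,1}$ by Assumption 2. Randomization gives $\theta_{11}=E(Y\mid A=1)$.

In arm 0, let $W$ be any bounded variable that would be recorded if all messages were blank. The pair $(W,R)$ is determined by the type, so it is independent of $C$. If $R\le C$, the participant actually sees only blanks, and $W$ is observed. Since $\Pr(C\ge r)=1/r$ and $C<\infty$,

$$
E(\Delta RW\mid A=0)=E\{W\,\mathbb I(R<\infty)\mid A=0\}. \tag{A.1}
$$

This identity uses neither Assumption 1 nor Assumption 2.

Taking $W=1$ gives $E(\Delta R\mid A=0)=\Pr(R^0<\infty)$. Taking $W$ to be the outcome and applying Assumption 2 gives

$$
E(\Delta RY\mid A=0)=E\{Y^{0,1}\,\mathbb I(R^0<\infty)\}.
$$

The remainder $E\{Y^{0,1}\mathbb I(R^0=\infty)\}$ lies between $0$ and $\Pr(R^0=\infty)$, which proves (2).

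A participant in arm 0 with $R^0=\infty$ ends with belief 0, so $Y^{0,1}$ never enters the data. It can be replaced by an independent Bernoulli variable with any mean. Hence every value in (2) is attained. The remaining claims follow directly. ∎

## B Two lemmas on honest protocols

Fix a protocol and a deterministic rule for answering. Let $P_a$ be the law of the transcript when the messages are drawn from $\kappa_a$. The first lemma is a form of Ville's inequality.

**Lemma 1.** *Let $\mathcal W$ be a set of finite transcripts, none an initial segment of another, each ending with evidence at least $x<\infty$. Let $\mathcal E$ be the event that the transcript begins with a member of $\mathcal W$. Then $xP_0(\mathcal E)\le P_1(\mathcal E)\le1$. A finite transcript with infinite evidence has $P_0$-probability zero.*

*Proof.* The $P_a$-probability of beginning with $w$ is the product of the $\kappa_a(M_i)$ along $w$, times an indicator that the answers follow the rule. The indicator does not depend on $a$. Hence $xP_0(w)\le P_1(w)$ for $w\in\mathcal W$, and $P_0(w)=0$ if the evidence is infinite. Sum over these disjoint events. ∎

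**Lemma 2.** *Let $\Pr(C\ge x)=1/x$ for $x\ge1$. From $C$ and the protocol alone, one can draw a possibly infinite transcript $w^\circ$ such that:*

1. *$w^\circ$ has the law $P_0$ for a participant who always answers 0;*
2. *almost surely, all evidence values along $w^\circ$ are at most $C$.*

*For a threshold rule $\phi$, form $w^\phi$ as follows. Follow $w^\circ$ until the first $k\ge0$ with $\phi(\Lambda_k)=1$, change that answer to 1, and continue the protocol with fresh arm-0 draws and the rule $\phi$. If there is no such $k$, set $w^\phi=w^\circ$. Then $w^\phi$ has the law $P_0$ for the rule $\phi$.*

*Proof.* Consider the participant who always answers 0. Let $G=\sup_k\Lambda_k$, and let $F$ be its distribution function under $P_0$. Applying Lemma 1 to the transcripts on which the evidence first exceeds $x$ gives $F(x)\ge1-1/x$.

The variable $1-1/C$ is uniform on $(0,1)$. Hence $G'=F^{-1}(1-1/C)$ has the law of $G$. Moreover $G'\le C$, because $F(C)\ge1-1/C$. Draw $w^\circ$ from the conditional law of the transcript given $G=G'$. This proves parts 1 and 2.

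The two participants give the same answers until the first $k$ with $\phi(\Lambda_k)=1$, so they face the same lotteries up to and including round $k$. After that round, $w^\phi$ is generated by the protocol itself. This proves the last claim. ∎

## C Proof of Theorem 2: universality

**The grid.** The protocol $\Pi$ has finitely many transcripts. Let $\mathcal L$ be the finite set of evidence values in $(0,\infty)$ that occur along them. Choose a grid $x_0<\dots<x_J$ that contains $\max(\lambda,1/\lambda)$ for every $\lambda\in\mathcal L$ and satisfies $x_j\le(1+\eta)x_{j-1}$.

By symmetry, we may assume $B_0=\phi(1)=0$ and titrate toward 1. Let $x$ be the first grid point with $\phi(x)=1$, or $x_J$ if there is none. By monotonicity, the pair $(x,\phi(x))$ determines $\phi$ on $\mathcal L\cup\{0,\infty\}$. On this set,

$$
\phi(\lambda)=1\ \text{ implies }\ \lambda\ge x,\quad\text{and implies }\lambda=\infty\text{ if }\phi(x)=0. \tag{C.1}
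$$

Let $p_a$ be the $P_a$-probability that $\Pi$ ends with belief 1 under the rule $\phi$. By (C.1) and Lemma 1, $xp_0\le p_1$, and $p_0=0$ if $\phi(x)=0$.

**The final lottery.** The participant sees only blanks exactly when $C\ge x$. The investigator has then observed $(x,\phi(x))$, and so knows $p_0$ and $p_1$. Send a message $D\in\{0,1\}$ from the lottery

$$
\kappa_0(1)=xp_0,\qquad\kappa_1(1)=\frac{p_1+\eta}{1+\eta}.
$$

If $D=1$, the new evidence is at least $x$, because $\kappa_1(1)\ge p_1\ge xp_0$. It is infinite if $\phi(x)=0$. In both cases the belief is 1.

If $D=0$ occurs, then $xp_0<1$, and the new evidence is

$$
\frac{x(1-p_1)}{(1+\eta)(1-xp_0)}\le\frac{x}{1+\eta}.
$$

If $\phi(x)=1$, this is at most the preceding grid point, where $\phi=0$. If $\phi(x)=0$, monotonicity again gives belief 0. Thus the final belief equals $D$.

**The transformation.** Keep $A$, $S$ and $Y$, and generate a transcript of $\Pi$ as follows.

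- If $A=0$ and $C<x$, which is the observed event that the assignment was disclosed, output $w^\circ$ from Lemma 2.
- If $A=0$ and $C\ge x$, draw from the conditional law of $w^\phi$ given that $C\ge x$ and that $w^\phi$ ends with belief $D$.
- If $A=1$, draw from $P_1$ conditioned on ending with belief $D$. If this event is null, output anything.

The laws in the last two cases depend on $\phi$ only through the observed pair $(x,\phi(x))$.

Now condition on the type. In arm 0, on the event $C<x$, Lemma 2 and (C.1) show that $w^\phi=w^\circ$ and that it ends with belief 0. The actual final belief is also 0. It follows that

$$
\Pr(w^\phi\text{ ends with belief }1\mid C\ge x)=\frac{p_0}{1/x}=\kappa_0(1).
$$

The output therefore has the law of $w^\phi$, which is $P_0$. Its final belief always equals the actual final belief. By Assumption 2, $Y$ is the outcome that $\Pi$ would have produced with that transcript, so the simulation is exact in arm 0.

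In arm 1, the same argument would be exact if $\kappa_1(1)=p_1$. The total variation error is thus at most $\kappa_1(1)-p_1\le\eta$. Averaging over types and arms completes the proof. ∎

## D Proof of Theorem 3: exact optimality

By Appendix A, $\Delta Y=\Delta Y^*$, so the law of the record depends only on $Q$. In the twin, the rule is $\phi(\lambda)=\mathbb I(\lambda\ge R)$. The outcome is $Y^*$ if the final belief is 1, and 0 otherwise.

Process the records in order. For each one, use $S$, the data simulated so far and simulated external randomization to find the protocol that the competing trial would use. Keep $A$ and $S$.

- If $A=1$, the record contains $R$ and $Y^*$. Run the protocol with the rule $\phi$ and arm-1 draws, and output the transcript and its outcome.
- If $A=0$ and $\Delta=1$, the record again contains $R$ and $Y^*$. Draw $w^\circ$ from $C$ as in Lemma 2, and output $w^\phi$ and its outcome.
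- If $A=0$ and $\Delta=0$, draw $w^\circ$ from $C$ and output it with outcome 0.

In the third case, all evidence along $w^\circ$ is at most $C<R$. Hence $w^\phi=w^\circ$ and the twin's outcome is 0, although $R$ is unknown.

In arm 0 the output is therefore always $w^\phi$ with its correct outcome. Given $A=0$, $S$ and the earlier data, $C$ is independent of $(R,Y^*)$. By Lemma 2, the output has exactly the twin's law. The same is immediate in arm 1. Induction over participants proves the first claim.

For the second claim, take any decision rule for the competing trial and apply it to the simulated data. This gives a randomized rule for titration. Its risk in any population with profile $Q$ equals the competitor's risk in the twin of $Q$. The twin itself has profile $Q$, so the maximal risk of the new rule is at most that of the competitor. ∎

## E Proof of Theorem 4: efficiency

Until the last step, expectations are taken within arm 0, and $\theta=\theta_{01}$.

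### E.1 An estimating function

For a bounded measurable $f$ and $1\le r<\infty$, let $F(x)=\int_1^xf$ and

$$
\xi_f(r)=F(r\wedge C)-Cf(C)\,\mathbb I(C<r).
$$

The density of $C$ is $c^{-2}$. Almost everywhere,

$$
\frac{F-cf}{c^2}=-\Big(\frac Fc\Big)',\qquad \frac{(F-cf)^2}{c^2}=f^2-\Big(\frac{F^2}c\Big)'.
$$

Integrating over $[1,r]$ and adding the contribution of $\{C\ge r\}$ gives

$$
E\,\xi_f(r)=0,\qquad E\,\xi_f(r)^2=\int_1^rf^2. \tag{E.1}
$$

For a function $b(s,x)$ with values in $[0,1]$, define the observable variable

$$
Z_b=\Delta RY+(1-\Delta)\,C\,b(S,C)-\int_1^{R\wedge C}b(S,x)\,dx.
$$

If $R<\infty$, checking the cases $C\ge R$ and $C<R$ shows that $Z_b=Y^*+\xi_f(R)$ with $f=Y^*-b(S,\cdot)$. Apply (E.1) conditionally on $(S,R,Y^*)$. When $E(R)<\infty$, we obtain $E(Z_b)=\theta$, $\operatorname{Var}(Z_g)=V_0$, and

$$
E(Z_b-Z_g)^2=\int_1^\infty E\big[\{b(S,x)-g(S,x)\}^2\,\mathbb I(R>x)\big]\,dx. \tag{E.2}
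$$

### E.2 Proof of part 1

Use the arm-0 records among the first $\lfloor\sqrt n\rfloor$ participants to compute

$$
\hat g(s,x)=\frac{\sum_i\Delta_iR_iY_i\,\mathbb I(S_i=s,R_i>x)}{\sum_i\Delta_iR_i\,\mathbb I(S_i=s,R_i>x)},
$$

with $0/0=0$. By (A.1) and the law of large numbers, $\hat g(s,x)\to g(s,x)$ almost surely whenever $\Pr(S=s,R>x)>0$. The integrand in (E.2) is at most $\Pr(R>x)$, which is integrable. By dominated convergence, (E.2) with $b=\hat g$ tends to zero in mean.

Let $\hat\theta_{01}$ be the average of $Z_{\hat g}$ over the remaining arm-0 participants. Given $\hat g$, the differences $Z_{\hat g}-Z_g$ are independent, with mean zero and variance (E.2). Hence $\hat\theta_{01}$ differs from the average of $Z_g$ by $o_p(n^{-1/2})$.

Let $\hat\theta_{11}$ be the mean outcome in arm 1. The central limit theorem and the delta method give the claim for $\hat\psi=\log(\hat\theta_{11}/\hat\theta_{01})$.

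### E.3 Proof of part 2

By Theorem 3, it suffices to consider estimators based on titration records. By Jensen's inequality, we may take them to be nonrandomized.

Fix $1<K<\infty$. Let $V_{0,K}$ be (3) with the integral restricted to $[1,K]$, and let $V_{1,K}=V_1$. Define

$$
h_0=Y^*-\theta+\int_1^{R\wedge K}\{Y^*-g(S,x)\}\,dx.
$$

Then $|h_0|\le K$. The definition of $g$ gives $E(h_0)=0$ and $E(Y^*h_0)=V_{0,K}$.

We claim that

$$
E\{E(h_0\mid O)^2\}\le V_{0,K}. \tag{E.3}
$$

Let $Z=Y^*-\theta+\xi_f(R\wedge K)$ with $f=Y^*-g(S,\cdot)$. By (E.1), $E(Z^2)=V_{0,K}$. If $\Delta=1$ or $C\ge K$, then $Z=h_0$. If $\Delta=0$ and $C=c<K$, then

$$
E(h_0\mid O)=E(h_0\mid S,R>c)=g(S,c)-\theta+\int_1^c\{g(S,c)-g(S,x)\}\,dx=Z.
$$

Here the part of the integral with $x>c$ vanishes by the definition of $g$. Thus $E(h_0\mid O)=E(Z\mid O)$, and Jensen's inequality gives (E.3).

In arm 1, let $h_1=Y^*-\theta_{11}$. Set $c_1=1/(\rho_1\theta_{11})$ and $c_0=-1/(\rho_0\theta_{01})$. For small $|t|$, let $Q_t$ be the profile with density $1+tc_ah_a$ with respect to $Q$ in arm $a$. Its parameter $\psi(t)$ is smooth, and

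$$
\psi'(0)=\sigma_K^2:=\sum_a\frac{V_{a,K}}{\rho_a\theta_{am}^2}.
$$

The record has density $1+tc_AE(h_A\mid O)$ with respect to its law at $t=0$. Its Fisher information $I(t)$ is therefore continuous near zero. By (E.3),

$$
I(0)\le\sum_a\rho_ac_a^2V_{a,K}=\sigma_K^2.
$$

Let $\pi$ be a smooth density on $[-t_0,t_0]$ that vanishes at the endpoints and has finite Fisher information $I_\pi$. Take $t_0$ small enough that every $Q_t$ lies in the stated neighborhood. The van Trees inequality (Gill and Levit, 1995) states that

$$
\int E_t\{\hat\psi-\psi(t)\}^2\,\pi(t)\,dt\ge\frac{\big\{\int\psi'(t)\pi(t)\,dt\big\}^2}{n\int I(t)\pi(t)\,dt+I_\pi}.
$$

Multiply by $n$, let $n\to\infty$, and then let $t_0\to0$. The limit inferior in the theorem is at least $\sigma_K^2$. Finally, $\sigma_K^2\uparrow\sigma^2$ as $K\to\infty$. ∎

## F Proof of Theorem 5: minimax rate

Let $\Gamma(x)=\int_0^xH=\int\min(r,x)\,d\nu(r)$. The ratio $\Gamma(x)/x$ is positive, continuous and nonincreasing. Hence $\Gamma(x)/x^2$ decreases strictly from $\infty$ to $0$, and (4) has a unique positive solution. Put $x=N\varepsilon_n$, so that

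$$
\Gamma(x)/x=\varepsilon_n,\qquad N\,\Gamma(x)/x^2=1.
$$

**Upper bound.** The estimator uses only the rounds with $x_j\le x$, so titration can stop there. By (A.1), its absolute bias is

$$
\Pr(Y^{0,1}=1,R^0>x)\le H(x)\le\Gamma(x)/x=\varepsilon_n.
$$

Its variance is at most

$$
\frac1NE\{Y^{0,1}\min(R^0,x)\}=\frac1N\int_0^x\Pr(Y^{0,1}=1,R^0>t)\,dt\le\frac{\Gamma(x)}N=\varepsilon_n^2.
$$

The mean squared error is thus at most $2\varepsilon_n^2$.

**Two standard facts.** If two data laws have Kullback–Leibler divergence at most $1/2$, Pinsker's inequality bounds their total variation distance by $1/2$. If their parameters differ by $d$, the two mean absolute errors of any estimator then sum to at least $d/2$. So the root mean squared error is at least $d/4$ under one of the laws. We call this the *two-point bound*. We also use

$$
\mathrm{KL}\{\mathrm{Ber}(p)\,\|\,\mathrm{Ber}(q)\}\le\frac{(p-q)^2}{q(1-q)}. \tag{F.1}
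$$

**Lower bound.** By Theorem 3, it suffices to consider titration records. Let $u(r)=\min(1,r/x)/8$. Define two profiles $Q^\pm$ that have constant $S$ and agree in arm 1. In arm 0, a part of the population has $R$ distributed according to $\nu$, with $Y^*\sim\mathrm{Ber}\{1/2\pm u(R)\}$ given $R$. The remaining mass has $R=1$ and $Y^*=0$.

Both profiles satisfy the tail condition. Their parameters differ by

$$
2\int u\,d\nu=\frac{\Gamma(x)}{4x}=\frac{\varepsilon_n}4.
$$

Revealing $R$, and the part to which each participant belongs, can only increase the divergence between the record laws. Given $R=r$, the value $Y^*$ is seen with probability $1/r$. By (F.1), it then contributes at most $(4/15)\min(1,r/x)^2$. Since $\min(1,r/x)^2/r\le\min(r,x)/x^2$, the divergence for $n$ records is at most

$$
\frac4{15}\cdot\frac{N\,\Gamma(x)}{x^2}=\frac4{15}.
$$

The two-point bound gives $\varepsilon_n/16$. Twins are threshold responders, so this lower bound also holds over the threshold responders in $\mathcal P(H)$. ∎

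## G Proof of Theorem 6: one message and two

### G.1 Lower bound for one message

Let $j\ge1$ be the smallest integer with $2^{j(1+2\beta)}\ge2n$, and let $\delta=2^{-\beta j}/2$. Consider two populations that agree in arm 1 and have constant $S$ and $Y^{0,0}=0$. In arm 0:

- a fraction $1-\delta$ has $\phi(\lambda)=\mathbb I(\lambda\ge2)$ and $Y^{0,1}\sim\mathrm{Ber}(1/2)$;
- a fraction $\delta$ has $\phi(\lambda)=\mathbb I(\lambda\ge2^{j+1})$, with $Y^{0,1}=1$ in the first population and $Y^{0,1}=0$ in the second.

Both populations belong to $\mathcal P(H_\beta)$, and their values of $\theta_{01}$ differ by $\delta$.

Everyone in arm 0 has $B_0=0$. Given the earlier data, the message is therefore independent of the type, with the same law in both populations. If $\Lambda_1<2^{j+1}$, or if no message is sent, the second group has belief 0 and the data have the same law in both populations.

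By Lemma 1, the event $\Lambda_1\ge2^{j+1}$ has probability at most $2^{-j-1}$. On this event everyone has belief 1, and $Y\sim\mathrm{Ber}\{(1\pm\delta)/2\}$. By (F.1), $\delta\le1/2$ and the chain rule, the total divergence is at most

$$
n\,2^{-j-1}\,\frac{16\delta^2}3=\frac23\,n\,2^{-j(1+2\beta)}\le\frac13.
$$

The two-point bound gives an error of at least $\delta/4\asymp n^{-\beta/(1+2\beta)}$.

### G.2 Upper bound for one message

Show a blank if $C\ge2^j$, and otherwise disclose $A$. For a threshold responder, the belief after a blank is 1 exactly when $R\le2^j$. In arm 0, the variable

$$
T=2^j\,Y\,\mathbb I(C\ge2^j,\;B_1=1)
$$

has mean $E\{Y^{0,1}\mathbb I(R^0\le2^j)\}$ and second moment at most $2^j$. Hence $N^{-1}\sum_{i:A_i=0}T_i$ has mean squared error at most $2^{-2\beta j}+2^j/N$. Taking $2^j\asymp n^{1/(1+2\beta)}$ completes the proof of part 1.

### G.3 Two messages

We estimate one term of a sum per participant, as in the single-term estimator of Rhee and Glynn (2015). Independently of everything else, assign each participant to a level $j\in\{0,\dots,J\}$ with probability $w_j\propto2^{j(1-\beta)/2}$.

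At level 0, send no message and set $T=Y\,\mathbb I(B_0=1)/w_0$. At level $j\ge1$, the first message is blank if $C\ge2^{j-1}$, and the second is blank if $C\ge2^j$. A message that is not blank discloses $A$. The answers play no role in these lotteries. Set

$$
T=\frac{2^j}{w_j}\,Y\,\mathbb I(C\ge2^j,\;B_1=0,\;B_2=1).
$$

After two blanks, a threshold responder has answered $(0,1)$ exactly when $R=2^j$, and then $Y=Y^*$. In arm 0, therefore, $E(T)=E\{Y^{0,1}\mathbb I(R^0\le2^J)\}$, and the bias is at most $2^{-\beta J}$. Since $\Pr(Y^{0,1}=1,R^0=2^j)\le2^{-\beta(j-1)}$,

$$
E(T^2)\le\sum_{j=0}^J\frac{2^{j-\beta(j-1)}}{w_j}=2^\beta\Big(\sum_{j=0}^J2^{j(1-\beta)/2}\Big)^2.
$$

Use the estimator $N^{-1}\sum_{i:A_i=0}T_i$, whose variance is at most $E(T^2)/N$.

If $\beta>1$, then $E(T^2)$ is bounded in $J$. Choosing $2^{-\beta J}\le n^{-1/2}$ gives an error of order $n^{-1/2}$.

If $\beta<1$, then $E(T^2)=O(2^{J(1-\beta)})$. Choosing $2^J\asymp n^{1/(1+\beta)}$ gives an error of order $n^{-\beta/(1+\beta)}$.

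Both rates match the lower bound of Appendix F. ∎
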